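\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\w}{{\bf w}}
\newcommand{\ol}{\overline}

\begin{document}

\title{On the sets that are images of noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study images of noncommutative polynomials on $n\times n$ matrices over an algebraically closed field. We prove that every conjugation invariant constructible set lying between an image and its Zariski closure is itself the image of a polynomial in two variables. This gives a necessary and sufficient condition, in terms of the generic division algebra, for an arbitrary set to be an image. We determine all open images and, in characteristic zero, the exact images of power-central polynomials. We also show, in characteristic zero, that if the characteristic polynomials of the values of $f$ form a curve, then $f$ is a polynomial in an element having a central power. For prime $n$ we list the resulting images.
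\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $F$ and an integer $n\ge2$, and write $M_n=M_n(F)$. A noncommutative polynomial $f(x_1,\dots,x_d)$ over $F$, possibly with a constant term, defines a map $M_n^d\to M_n$. We denote its set of values by $\im(f)$ and call such sets \emph{images}. Our subject is a question attributed to Kaplansky:

\smallskip
\centerline{\emph{How can one recognize the images among the subsets of $M_n$?}}
\smallskip

\noindent
An image is constructible in the Zariski topology, it contains a scalar matrix, and it is \emph{invariant}, by which we mean closed under conjugation. Over a finite field every invariant set containing $0$ is an image, by a theorem of Chuang \cite{Ch}. Lubotzky \cite{Lu} proved the analogue for words in two variables on finite simple groups.

Over algebraically closed fields the situation is more rigid; see the survey \cite{KMRY}. Kanel-Belov, Malev and Rowen \cite{KMR1} listed the nondense images of semi-homogeneous polynomials on $M_2$. For general $n$, the work closest to ours is that of \v Spenko \cite{Sp}, who proved two theorems in characteristic $0$. The first describes the polynomials whose values fall into finitely many similarity classes up to scalars; we recall it below. The second says that $U\cup\{0\}$ is an image if $U$ is the complement of a hypersurface and is stable under conjugation and nonzero scalars. She left open the extension to other open sets.

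Our main result applies to every image, with no assumption of density or homogeneity, and in every characteristic. A \emph{cone} is a nonempty set closed under multiplication by all scalars.

\begin{theorem}[Theorem \ref{main}]\label{mainint}
Let $f$ be a polynomial and let $S$ be an invariant constructible set with
$$\im(f)\subseteq S\subseteq\ol{\im(f)}.$$
Then $S$ is the image of a polynomial in two variables. If $S$ is a cone, this polynomial can be chosen homogeneous in each variable.
\end{theorem}

Thus the closure of an image is an image, and two variables produce all images. One variable does not, since a nonconstant polynomial in one variable has dense image.

Theorem \ref{mainint} turns Kaplansky's question into one about the generic division algebra $UD(n)$. Its elements are rational maps from $M_n^d$ to $M_n$, where we allow any $d\ge2$. A polynomial $\gamma\in UD(n)[t]$ in a central variable $t$ therefore gives a map $\gamma_w\colon F\to M_n$ for general $w\in M_n^d$. We say that $\gamma$ \emph{sweeps out} $S$ if its coefficients are defined on some dense open $U\subseteq M_n^d$ for which $\bigcup_{w\in U}\gamma_w(F)$ is a dense subset of $S$.

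\begin{theorem}[Theorem \ref{criterion}, Corollary \ref{cones}]\label{critint}
A subset $S$ of $M_n$ is an image if and only if it is invariant, constructible, and swept out by some $\gamma\in UD(n)[t]$ with $\gamma(0)\in F$. A cone is an image if and only if it is invariant, constructible, and has the same closure as the set of values of an element of $UD(n)$.
\end{theorem}

In particular, \v Spenko's second theorem holds for all open sets stable under conjugation and nonzero scalars (Corollary \ref{dense}). Without any condition on scalar multiplication we obtain the following.

\begin{theorem}[Theorem \ref{open}]
An open subset of $M_n$ is an image if and only if it is invariant, it contains a scalar matrix, and its complement has codimension at least $2$.
\end{theorem}

We now turn to small images, and assume that $F$ has characteristic $0$. As in \cite{Sp}, let $a^\sim$ be the set of matrices similar to a scalar multiple of $a$. For $j$ dividing $n$, let $\w_j$ be a diagonal matrix in which each $j$-th root of unity occurs $n/j$ times. A polynomial $f$ that is not an identity of $M_n$ is \emph{finite} if its image lies in finitely many sets $a^\sim$. It is \emph{$j$-central} if $j$ is the least positive integer for which $f^j$ is scalar valued. By \cite[Theorem 1.1]{Sp}, $f$ is finite exactly when it is $j$-central for some divisor $j$ of $n$, and then its nonnilpotent values lie in $\w_j^\sim$. This leaves the nilpotent values undetermined. They turn out to be subject only to the obvious restriction.

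\begin{theorem}[Theorem \ref{finite}]
Suppose that $j>1$ and that $M_n$ has a $j$-central polynomial. The images of the $j$-central polynomials are precisely the sets $\w_j^\sim\cup\mathcal N$, where $\mathcal N$ is any invariant set of matrices $a$ with $a^j=0$.
\end{theorem}

Let $\chi\colon M_n\to F^n$ record the coefficients of the characteristic polynomial. For a finite polynomial $f$, the set $\chi(\im(f))$ has dimension at most $1$. This weaker property already forces a power-central structure.

\begin{theorem}[Theorem \ref{curve}, Corollary \ref{prime}]
If $\chi(\im(f))$ has dimension $1$, then $f=Q(s)$, where $Q\in F[T]$ and some positive power of $s\in UD(n)$ is central. If $n$ is prime and $M_n$ has an $n$-central polynomial, the images of the noncentral such $f$ are precisely the invariant sets $S$ for which there is $Q\in F[T]\setminus F[T^n]$ with $Q(0)\in S$ and $\chi(S)=\chi(Q(F\w_n))$.
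\end{theorem}

For $n=2$ this gives all nondense images.

Theorem \ref{critint} is not an explicit list of all images. Such a list would have to say whether $\w_n^\sim$ is an image for prime $n$, that is, whether $UD(n)$ is cyclic. This is classical for $n=2,3$ and was recently proved for $n=5$ by Belmans and Van den Bergh \cite{BV}. To our knowledge it is open for larger primes, and we do not settle it. See \cite{KMR2} for other results on the existence of $j$-central polynomials.

There are related results in commutative geometry. Arzhantsev \cite{Ar2} proved that unirational affine cones are images of affine spaces, and the open images of polynomial maps are described in \cite{Ar1,Ku}. Bik, Draisma, Eggermont and Snowden \cite{BDES} replace dominant parametrizations of $\mathbf{GL}$-varieties by surjective ones. Our problem does not reduce to the commutative one, as Example \ref{example} shows. Our proofs borrow several devices: multiplication by central polynomials from \cite{Sp}, Laurent polynomial approximation from the theory of border rank \cite[Chapter 20]{BCS}, interpolation along disjoint hypersurfaces (done with parallel hyperplanes in \cite{Ku}), and specialization to skew polynomials in the manner of Amitsur \cite{Am}. The key step is Lemma \ref{local}, which constructs hypersurfaces along which the ring of generic matrices becomes a full matrix ring.

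\section{Preliminaries}\label{pre}

We identify scalars with scalar matrices. Throughout, $W$ is either $M_n^d$ with $d\ge2$, or the affine space
$$W_1=\{(a_1,a_2)\in M_n^2\mid \tr(a_1)=\tr(a_2)=1\}.$$
The second choice is needed only to produce homogeneous polynomials. Let $R\subseteq M_n(F[W])$ be the algebra of maps $W\to M_n$ given by noncommutative polynomials. It is generated by the coordinate maps $x_i$.

The space $W$ contains a tuple generating $M_n$: take $a_1$ diagonal with distinct eigenvalues and $a_2$ with all off-diagonal entries nonzero. Hence $R$ spans $M_n(F(W))$ over $F(W)$. So $R$ is a prime PI ring with center $C=R\cap F[W]$. Let $K$ be the field of fractions of $C$. By Posner's theorem \cite[Theorem 1.7.9]{Ro}, $D=KR$ is a central simple $K$-algebra. It follows that $D\otimes_KF(W)=M_n(F(W))$. Thus $D$ has degree $n$, and the characteristic polynomials of its elements have coefficients in $K$. For $W=M_n^d$ we have $D=UD(n)$, which is a division algebra \cite[Theorem 3.2.6]{Ro}. For $c\in C$, we denote by $V(c)$ the zero set of $c$ in $W$. It is stable under simultaneous conjugation.

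We shall use that
\begin{equation}\label{trdeg}
\trdeg_FK\ge 2n-1>n.
\end{equation}
Indeed, consider $\tr(x_1x_2)$ and the coefficients of the characteristic polynomials of $x_1$ and $x_2$ other than the traces. These $2n-1$ functions take arbitrary values on $W$, as one sees by choosing $a_1$ upper triangular and $a_2$ lower triangular. In particular, $C\ne F$.

\begin{lemma}\label{split}
Let $L=K(\theta)$ be a finite separable extension of $K$, let $m(T)$ be the minimal polynomial of $\theta$, and let $\rho\colon D\otimes_KL\to M_n(L)$ be an isomorphism of $L$-algebras. Let $\Sigma\subseteq L$ be finite and $0\ne c\in C$. There is $0\ne c_0\in cC$ such that the ring $B=C[1/c_0][\theta]$ has the following properties.
\begin{enumerate}
\item[(a)] $c_0m\in C[T]$, and $B$ contains $\Sigma$ and $1/m'(\theta)$.
\item[(b)] $\rho$ induces an isomorphism $R\otimes_CB\to M_n(B)$.
\item[(c)] Let $w\in W\setminus V(c_0)$, and let $\tau\in F$ be a root of the polynomial $m_w$ obtained by evaluating the coefficients of $m$ at $w$. Evaluation at $w$ extends uniquely from $C$ to a homomorphism $\varphi_{w,\tau}\colon B\to F$ sending $\theta$ to $\tau$. The representations $r\mapsto r(w)$ and $r\mapsto\varphi_{w,\tau}(\rho(r))$ of $R$ are conjugate.
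\end{enumerate}
\end{lemma}

\begin{proof}
Any finite subset of $L$ lies in $B$ once $c_0$ is sufficiently divisible. So we can arrange that (a) holds, that $\rho(x_i)\in M_n(B)$ for all $i$, and that the matrix units are $B$-linear combinations of elements of $\rho(R)$. Now $B\cong C[1/c_0][T]/(m)$ is flat over $C$. Therefore $R\otimes_CB$ embeds in $D\otimes_CB=D\otimes_KL$, and (b) follows.

The same presentation of $B$ gives $\varphi_{w,\tau}$. Let $\mathfrak m$ be the ideal of elements of $C$ vanishing at $w$. Base change of (b) shows that $\varphi_{w,\tau}\circ\rho$ identifies $R/\mathfrak mR$ with $M_n$. Evaluation at $w$ also factors through $R/\mathfrak mR$. It thus induces a unital $F$-algebra endomorphism of $M_n$, which is inner.
\end{proof}

\begin{lemma}\label{vanish}
Let $E\subseteq W$ be nondense and stable under simultaneous conjugation, and let $0\ne c\in C$. Then some nonzero $c_0\in cC$ vanishes on $E$.
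\end{lemma}

\begin{proof}
Take $0\ne h\in F[W]$ vanishing on $E$. Let $\Omega$ be an algebraic closure of $F(W)$, and choose a finite separable extension $L\subseteq\Omega$ of $K$ with a splitting $\rho$. By the Skolem--Noether theorem, the tuple $\rho(x)=(\rho(x_i))_i$ is conjugate over $\Omega$ to the generic tuple $x$, at which $h$ is nonzero. Since $GL_n(F)$ is dense in $GL_n(\Omega)$, we may conjugate $\rho$ by a matrix over $F$ so that $h(\rho(x))\ne0$. Apply Lemma \ref{split} with $\Sigma=\{1/h(\rho(x))\}$. By (c), every $w\notin V(c_0)$ is conjugate to a tuple at which $h$ is nonzero. Hence $w\notin E$.
\end{proof}

The last lemma of this section is standard (cf.\ \cite[Chapter 20]{BCS}).

\begin{lemma}\label{arc}
Let $f$ be a polynomial in $d$ variables, let $Z$ be an irreducible affine locally closed subvariety of $\ol{\im(f)}$, and let $\zeta\in M_n(F[Z])$ be the matrix of coordinate functions on $Z$. There are a finite extension $L_0$ of $F(Z)$, an integer $e\ge0$ and $\beta\in M_n(L_0[t])^d$ such that
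$$f(t^{-e}\beta)\in\zeta+tM_n(L_0[t]).$$
\end{lemma}

\begin{proof}
Work over an algebraic closure $\Omega$ of $F(Z)$. The ideal of relations among the entries of $f$ is defined over $F$, so $\zeta$ lies in the closure of $f(M_n(\Omega)^d)$. Let $\Gamma$ be the graph of $f$ and $\ol\Gamma$ its closure in $\mathbb P^{dn^2}(\Omega)\times M_n(\Omega)$. The projection of $\ol\Gamma$ to the second factor is closed, so some point $o\in\ol\Gamma$ lies over $\zeta$. Choose an irreducible curve in $\ol\Gamma$ that passes through $o$ and meets the open subset $\Gamma$. Expanding the coordinates in a local parameter $t$ at a point of its normalization over $o$, we get $\eta\in M_n(\Omega((t)))^d$ with $f(\eta)\in\zeta+tM_n(\Omega[[t]])$. This relation persists if we truncate $\eta$ at a sufficiently high order. The truncation has finitely many coefficients, and we adjoin them to $F(Z)$ to obtain $L_0$.
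\end{proof}

\section{Sets between an image and its closure}

In this section $W$ is $M_n^2$ or $W_1$, and $f$ is a polynomial in $d$ variables of degree at most $\delta$, where $\delta\ge1$. We shall substitute in $f$ a tuple $u\in D^d$ whose poles cancel in $f(u)$. Away from the poles of $u$, the values of $f(u)$ lie in $\im(f)$. Along the poles we prescribe them.

\begin{lemma}\label{local}
Let $Z$ be an irreducible affine locally closed subvariety of $\ol{\im(f)}$ with $\dim Z\le n$, and let $0\ne c\in C$. There are $0\ne p\in1+cC$, a tuple $u\in R[1/p]^d$ and a nonempty open $Z'\subseteq Z$ such that:
\begin{enumerate}
\item[(a)] $f(u)\in R$;
\item[(b)] each value of $f(u)$ on $V(p)$ is similar to a matrix in $Z$;
\item[(c)] each matrix in $Z'$ is similar to a value of $f(u)$ on $V(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\zeta,L_0,e,\beta$ from Lemma \ref{arc}. Put $N=e\delta+1$, and let $f^*(y;x)=y^\delta f(x/y)$ be the homogenization of $f$ with a central variable $y$. Then
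\begin{equation}\label{cong}
f^*(t^e;\beta)\equiv t^{e\delta}\zeta\pmod{t^N}.
\end{equation}
As $F$ is perfect, $L_0$ has a separating transcendence basis over $F$. By \eqref{trdeg} we can send this basis to algebraically independent elements of $K$, and so embed $L_0$ over $F$ in a separable closure of $K$. We may therefore regard $L_0$ as a subfield of a finite separable splitting field $L=K(\theta)$ of $D$, with $\theta\ne0$. Apply Lemma \ref{split} to $c$ and to a set $\Sigma$ containing generators of $F[Z]$ and the coefficients of the entries of $\beta$. Then $F[Z]\subseteq B$, and \eqref{cong} holds in $M_n(B[t])$. Write $m=T^k+m_1T^{k-1}+\dots+m_k$.

\emph{Choice of $p$.} By \eqref{trdeg}, some $b\in C$ is transcendental over $F(Z)$. Hence $q\theta$ is transcendental over $F(Z)$ for $q=c_0^2$ or for $q=bc_0^2$. Fix such a $q$, and let
$$W'=\{(w,\tau)\in W\times F\mid c_0(w)\ne0,\ m_w(\tau)=0\}.$$
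The homomorphisms $\varphi_{w,\tau}$ make the elements of $B$ into regular functions on $W'$. Nonzero elements give nonzero functions, because $B$ is a domain and embeds in $F[W][1/c_0][T]/(m)$. Thus the inclusion of the polynomial ring $F[Z][q\theta]$ in $B$ defines a dominant morphism
$$W'\to Z\times F,\qquad (w,\tau)\mapsto\big(\varphi_{w,\tau}(\zeta),\,q(w)\tau\big).$$
Its image contains a dense open set. It therefore contains $Z'\times\{\lambda\}$ for some nonempty open $Z'\subseteq Z$ and some $\lambda\ne0$. After dividing $q$ by $\lambda$ we have $\lambda=1$. Set
$$p=q^km(1/q)=1+m_1q+\dots+m_kq^k\in1+c_0C.$$
If $p$ were zero, the irreducibility of $m$ would give $q\theta=1$, contrary to transcendence. Neither $c_0$ nor $q$ has a zero on $V(p)$. Hence $w\mapsto(w,1/q(w))$ maps $V(p)$ bijectively onto the subset of $W'$ where $q(w)\tau=1$. Writing $\varphi_w=\varphi_{w,1/q(w)}$, we obtain
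\begin{equation}\label{values}
Z'\subseteq\{\varphi_w(\zeta)\mid w\in V(p)\}\subseteq Z.
\end{equation}

\emph{Choice of $u$.} Let $\ol C=C/p^NC$. The formula for $p$ shows that $c_0$, and then $q$, is a unit in $\ol C$. The element $m(1/q)=p/q^k$ is nilpotent in $\ol C$. By Lemma \ref{split}(a), $m$ and $m'$ generate the unit ideal of $C[1/c_0][T]$, so $m'(1/q)$ is a unit in $\ol C$. By Hensel's lemma, $m$ has a root in $\ol C$ congruent to $1/q$ modulo $p$. Sending $\theta$ to this root defines a $C$-algebra homomorphism $\sigma\colon B\to\ol C$. By base change of Lemma \ref{split}(b), the map $\sigma\circ\rho$ induces an isomorphism
$$R/p^NR\cong M_n(\ol C).$$
Extend $\sigma$ to $B[t]$ by $\sigma(t)=p$. Choose $r\in R^d$ and $z\in R$ with $\sigma(\rho(r))=\sigma(\beta)$ and $\sigma(\rho(z))=\sigma(\zeta)$. Applying $\sigma$ to \eqref{cong} gives $f^*(p^e;r)\in p^{e\delta}z+p^NR$. For $u=p^{-e}r$ this means that
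$$f(u)\in z+pR,$$
which proves (a).

Let $w\in V(p)$. Evaluation at $w$ is defined on $\ol C$, and its composition with $\sigma|_B$ is $\varphi_w$. Hence $\varphi_w(\rho(z))=\varphi_w(\zeta)$. By Lemma \ref{split}(c), this matrix is similar to $z(w)$, which is the value of $f(u)$ at $w$. Now (b) and (c) follow from \eqref{values}.
\end{proof}

\begin{proposition}\label{glue}
Let $S$ be invariant and constructible, with $\im(f)\subseteq S\subseteq\ol{\im(f)}$, and let $0\ne c\in C$. There is $g\in R$ such that $g(W\setminus V(c))=S$ and $g$ is equal to $f(0)$ on $V(c)$.
\end{proposition}

\begin{proof}
Let $J_0$ be the set of matrices in $S$ that are in Jordan form. It is constructible of dimension at most $n$. Put $p_0=c$ and $u_0=0$. Suppose that $J_{i-1}$ and $p_0,\dots,p_{i-1}$ have been defined and that $J_{i-1}\ne\emptyset$. Choose a nonempty irreducible affine $Z_i\subseteq J_{i-1}$ which is open in $\ol{J_{i-1}}$. Lemma \ref{local}, applied to $Z_i$ and $p_0\cdots p_{i-1}$, gives $p_i$, $u_i$ and $Z_i'$. Put $J_i=J_{i-1}\setminus Z_i'$. The closures of the $J_i$ decrease strictly, so $J_0=Z_1'\cup\dots\cup Z_l'$ for some $l$. By construction, $p_0,\dots,p_l$ are pairwise comaximal in $C$.

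Choose $e\ge0$ with $p_i^eu_i\in R^d$ for all $i$, and put $N=e\delta+1$. The Chinese remainder theorem gives $\varepsilon_i\in C$ congruent to $1$ modulo $p_i^N$ and to $0$ modulo $p_j^N$ for $j\ne i$. Define
$$u=\sum_{i=0}^l\varepsilon_iu_i,\qquad g=f(u),\qquad R_i=R[1/p_j\mid j\ne i].$$
The components of $u_i$ lie in $p_i^{-e}R_i$, and those of $u-u_i$ lie in $p_i^{N-e}R_i$. Expanding the monomials of $f$, we find
\begin{equation}\label{close}
g-f(u_i)\in p_i^{N-e\delta}R_i=p_iR_i.
\end{equation}
In particular, $g\in R_i$ for all $i$. So the ideal $\{b\in C\mid bg\in R\}$ contains a power of $\prod_{j\ne i}p_j$ for each $i$. Since a maximal ideal of $C$ contains at most one $p_j$, this ideal is $C$. Thus $g\in R$.

If no $p_i$ vanishes at $w\in W$, then $g(w)=f(u(w))\in\im(f)\subseteq S$. On $V(p_i)$ the other $p_j$ have no zeros, so $g$ agrees there with $f(u_i)$ by \eqref{close}. For $i=0$ this gives the value $f(0)$. For $i\ge1$ the values lie in $S$ and include a conjugate of each matrix in $Z_i'$. Therefore the invariant set $g(W\setminus V(c))$ lies in $S$ and contains $J_0$. It must equal $S$.
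\end{proof}

\begin{theorem}\label{main}
Every invariant constructible set $S$ with $\im(f)\subseteq S\subseteq\ol{\im(f)}$ is the image of a polynomial in two variables with the same constant term as $f$. If $S$ is a cone, it is also the image of a polynomial in two variables that is homogeneous in each of them.
\end{theorem}

\begin{proof}
Let $R$ and $C$ refer to $W=M_n^2$. As $C\ne F$, some nonzero $c\in C$ vanishes at $0$. Proposition \ref{glue} for this $c$ gives the first assertion.

Let $S$ be a cone. The algebras $R$ and $C$ are bigraded by the degrees in $x_1$ and $x_2$. The elements $c\in C$ for which $c/\tr(x_1)$ and $c/\tr(x_2)$ lie in $C$ form a bigraded ideal. It is nonzero because the traces are nonzero elements of $K$. Take a nonzero bihomogeneous $c$ in this ideal. It has positive degree, it vanishes wherever one of the two traces does, and its restriction to $W_1$ is nonzero. Proposition \ref{glue} for $W_1$ gives a polynomial $g$, of degree at most $k$ say, with $g(W_1\setminus V(c))=S$. Then
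$$h=c^{k+1}\,g\big(x_1/\tr(x_1),\,x_2/\tr(x_2)\big)$$
lies in $cR$ and is bihomogeneous of positive degree. So it is represented by a bihomogeneous polynomial, and its image is a cone. It vanishes on $V(c)$. Its other values are nonzero multiples of elements of $S$, and a nonzero multiple of each element of $S$ occurs. Hence $\im(h)=S$.
\end{proof}

\section{Cones and open sets}

From now on $W=M_n^d$ with $d\ge2$, so that $D=UD(n)$.

\begin{theorem}\label{criterion}
A set $S\subseteq M_n$ is an image if and only if it is invariant, constructible, and swept out by some $\gamma\in UD(n)[t]$ with $\gamma(0)\in F$.
\end{theorem}

\begin{proof}
The image of $f$ is constructible by Chevalley's theorem, and it is swept out by $f(tx_1,\dots,tx_d)$.

Conversely, let $\gamma=\lambda+\sum_{i\ge1}s_it^i$ sweep out $S$. Choose $0\ne c\in C$ with $cs_i\in R$ for all $i$. The tuples $w$ for which $c(w)=0$ or $\gamma_w(F)\not\subseteq S$ form a nondense set stable under conjugation. By Lemma \ref{vanish}, some nonzero $c_0\in cC$ vanishes on this set. Let $z$ be a polynomial in new variables that defines a nonconstant scalar valued function. It takes every value in $F$. Now
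$$f=\lambda+\sum_{i\ge1}(zc_0^2)^is_i$$
is given by a noncommutative polynomial, and it equals $\lambda$ where $c_0$ vanishes. Its image is $\bigcup_{c_0(w)\ne0}\gamma_w(F)$. This lies in $S$, and it is dense in $S$ because the closure of such a union does not depend on the dense open set of tuples used. Apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{cones}
A cone $S$ is an image if and only if it is invariant and constructible and $\ol S$ is the closure of the set of values of some $s\in UD(n)$.
\end{corollary}

\begin{proof}
Necessity is clear. Conversely, $S$ contains a dense open subset of $\ol S$, so $s(w)\in S$ for general $w$. Hence $ts$ sweeps out $S$.
\end{proof}

\begin{corollary}\label{dense}
Let $S$ be a dense invariant constructible set containing $0$, and let $Y$ be the closure of its complement. If all irreducible components of $Y$ of codimension $1$ are cones, then $S$ is an image.
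\end{corollary}

\begin{proof}
Each component of $Y$ is a proper closed cone or has codimension at least $2$. So the set $FY$ of scalar multiples of elements of $Y$ is not dense. For $a\notin FY$ the line $Fa$ lies in $S$. Hence $tx_1$ sweeps out $S$.
\end{proof}

\begin{theorem}\label{open}
An open set $U\subseteq M_n$ is an image if and only if it is invariant, it contains a scalar matrix, and its complement has codimension at least $2$.
\end{theorem}

\begin{proof}
If the conditions hold, translate $U$ by a scalar so that it contains $0$ and apply Corollary \ref{dense}. Conversely, let $U=\im(f)$. Then $U$ is invariant and contains the scalar $f(0)$. Suppose that $U$ misses the zero set of a nonconstant $h\in F[M_n]$. The polynomial function $h\circ f$ then has no zeros and is constant. This is impossible, since $U$ is dense.
\end{proof}

One might hope that, for dense sets, the last condition in Theorem \ref{criterion} could be replaced by the existence of an ordinary polynomial parametrization. This fails for every $n$.

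\begin{example}\label{example}
Let $F$ have characteristic $0$. For $y=(y_0,\dots,y_n)\in F^{n+1}$ put $\Delta=(-y_0)^{n-1}y_1$. Let $A(y)$ be the matrix with all subdiagonal entries equal to $y_0$, with last column $(y_1,\dots,y_{n-1},(\Delta^2-1)y_n)$, and with zeros elsewhere. Its determinant is $\Delta$. Let $S$ be the set of all conjugates of the $A(y)$. It is invariant and contains $0$. It is dense, because it contains all companion matrices of determinant different from $\pm1$. Since $SL_n$ is a product of finitely many elementary one-parameter subgroups, $S$ is the image of a polynomial map from an affine space. By construction, every matrix in $S$ of determinant $\pm1$ has trace $0$.

Suppose that $S=\im(f)$, and let $e\ge1$ be the degree of $f$ as an element of $R$. Its leading homogeneous part is invertible in $UD(n)$, so $\det(f)$ has degree $ne$. On a general affine line in $W$, the function $\det(f)$ restricts to a polynomial $P$ of degree $ne$, and $\tr(f)$ restricts to a nonzero polynomial of degree at most $e$. As $P'$ has degree $ne-1$, the polynomial $P^2-1$ has at least $ne+1$ distinct roots. All of them are zeros of $\tr(f)$, a contradiction.
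\end{example}

\section{Images of finite polynomials}

In the rest of the paper $F$ has characteristic $0$. An element of the division algebra $UD(n)$ that is algebraic over $F$ belongs to $F$. Note also that $\lambda\w_j$ and $\lambda'\w_j$ are similar when $\lambda^j=\lambda'^j$.

\begin{theorem}\label{finite}
Suppose that $j>1$ and that $M_n$ has a $j$-central polynomial. A set is the image of a $j$-central polynomial if and only if it has the form $\w_j^\sim\cup\mathcal N$, where $\mathcal N$ is an invariant set of matrices $a$ with $a^j=0$.
\end{theorem}

\begin{proof}
Let $f$ be $j$-central. By \cite[Theorem 1.1]{Sp}, $j$ divides $n$ and the nonnilpotent values of $f$ lie in $\w_j^\sim$. In particular, the scalar $f(0)$ is zero. Since $f$ is not constant, neither is $f^j$, so $f^j$ takes all scalar values. It follows that $\w_j^\sim\subseteq\im(f)$. If $a$ is a nilpotent value of $f$, then $a^j$ is a nilpotent scalar and so is zero. Thus $\im(f)$ has the stated form, and $\im(f^{j+1})=\w_j^\sim$.

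For the converse, let $a$ be a matrix in Jordan form with $a^j=0$, and let $\mu$ be a primitive $j$-th root of unity. For $\lambda\ne0$, each block of
$$a+\lambda\,\mathrm{diag}(1,\mu,\mu^2,\dots,\mu^{n-1})$$
has size at most $j$ and hence has distinct eigenvalues. So this matrix is similar to $\lambda\w_j$, and $a$ lies in the closure of $\w_j^\sim$. As there are finitely many nilpotent similarity classes, $\w_j^\sim\cup\mathcal N$ is constructible. It is an image by Theorem \ref{main} applied to $f^{j+1}$. Any polynomial with this image is $j$-central.
\end{proof}

\begin{example}
Every central division algebra of degree $5$ has a noncentral element with central fifth power \cite[Theorem A]{BV}. Clearing denominators in $UD(5)$ gives a $5$-central polynomial on $M_5$. There are six nonzero nilpotent classes in $M_5$, so the noncentral finite polynomials on $M_5$ have exactly $64$ different images.
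\end{example}

\section{Characteristic polynomials lying on a curve}

For $f\in R$, let $A_0\subseteq K$ be the $F$-algebra generated by the traces $\tr(f^i)$, $i\ge1$, and put $A=A_0[f]$. By Newton's formulas, $A_0$ is the coordinate ring of the closure of $\chi(\im(f))$. The algebra $A$ is a commutative domain and is finite over $A_0$.

\begin{lemma}\label{ray}
Let $0\ne f\in R$ with $f(0)=0$. There is an $F$-algebra homomorphism $\pi$ from $A$ to a polynomial ring $F[z]$ such that $Y=\pi(f)$ is nonzero, $Y(0)=0$, and
$$\pi(\tr(f^i))=\sum_{\omega^n=1}Y(\omega z)^i\qquad(i\ge1).$$
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be indeterminates and $\mu$ a primitive $n$-th root of unity. Put $u=\xi\,\mathrm{diag}(1,\mu,\dots,\mu^{n-1})$, and let $v$ be $\eta$ times the matrix of the cycle $(1\,2\cdots n)$. The monomials $u^\alpha v^\beta$ with $\alpha,\beta\ge0$ are linearly independent over $F$, and they multiply like commutative monomials up to roots of unity. The trace of $u^\alpha v^\beta$ is $nu^\alpha v^\beta$ if $n$ divides both $\alpha$ and $\beta$, and is $0$ otherwise.

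The $F$-span $P_+$ of the monomials other than $1$ contains a basis of $M_n(F(\xi,\eta))$. As $F$ is infinite, $f$ takes a nonzero value $y$ at some tuple from $P_+$. Since $f(0)=0$, we have $y\in P_+$. Among the exponents $(\alpha,\beta)$ occurring in $y$, take one making the least angle with the first axis. Let $(\alpha_0,\beta_0)$ be the primitive integer vector in its direction, and put $z=u^{\alpha_0}v^{\beta_0}$.

The monomials with $\alpha_0\beta-\beta_0\alpha\ge0$ span an algebra $P$ that contains $y$ and is closed under traces. Evaluation at our tuple therefore maps $A$ to $P$. Deleting the monomials with $\alpha_0\beta-\beta_0\alpha>0$ is a homomorphism $P\to F[z]$. Let $\pi$ be the composite. The choice of $(\alpha_0,\beta_0)$ gives $0\ne Y\in zF[z]$. Both maps commute with traces. Since $\alpha_0$ and $\beta_0$ are coprime, $\tr(z^k)=\sum_{\omega^n=1}(\omega z)^k$ for all $k\ge0$, and the formula follows.
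\end{proof}

\begin{theorem}\label{curve}
Suppose that $\chi(\im(f))$ has dimension $1$, and let $j=[K(f):K]$. Then $f=Q(s)$, where $Q\in F[T]$ is nonconstant, $Q(0)=f(0)$, and $s\in UD(n)$ has minimal polynomial $T^j-b$ over $K$ with $b\in F[W]$ nonconstant. Moreover, $M_n$ has a $j$-central polynomial, and
$$\chi(\im(f))=\chi(Q(F\w_j)),\qquad \ol{\im(f)}=\ol{Q(\w_j^\sim)}.$$
\end{theorem}

\begin{proof}
We may assume that $f(0)=0$. Let $K_0\subseteq E$ be the fields of fractions of $A_0\subseteq A$ in $UD(n)$. Let $m$ be the minimal polynomial of $f$ over $K$. The characteristic polynomial of $f$ is $m^{n/j}$ and lies in $K_0[T]$. Hence so does its squarefree part $m$, and $[E:K_0]=j$.

The domains $A$ and $\pi(A)$ both have dimension $1$, so the map $\pi$ of Lemma \ref{ray} is injective. Use it to identify $E$ with a subfield of $F(z)$. Then $f=Y$ and $K_0\subseteq F(z^n)$. Newton's formulas give
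$$\prod_{\omega^n=1}\big(T-Y(\omega z)\big)=m(T)^{n/j}.$$
Thus $Y$ has exactly $j$ conjugates over $F(z^n)$, and the compositum $E\,F(z^n)$ has degree $j$ over $F(z^n)$.

By the polynomial form of L\"uroth's theorem \cite[Section 1.2]{Sc}, a field between $F$ and $F(z)$ that contains a nonconstant polynomial is generated by a polynomial. So $E=F(s)$ and $K_0=F(b)$ with $s,b\in zF[z]$. Since $F[z]$ is integral over $F[s]$ and over $F[b]$, we have $E\cap F[z]=F[s]$ and $K_0\cap F[z]=F[b]$. Therefore $f=Q(s)$ and $b=H(s)$ for polynomials $Q,H$ vanishing at $0$, and $\deg H=[E:K_0]=j$. Rescale $b$ so that $H$ is monic. Then $H(T)-b$ is the minimal polynomial of $s$ over $F(z^n)$, by the degree computation above. It is consequently a product of $j$ factors $T-s(\omega z)$. Setting $z=0$ gives $H=T^j$, that is, $s^j=b$.

Now view $s$ and $b$ in $UD(n)$ again. As $K(s)=K(f)$, the minimal polynomial of $s$ over $K$ is $T^j-b$, and its characteristic polynomial is $(T^j-b)^{n/j}$. Since $F\ne A_0\subseteq F[b]$, the element $b$ is integral over $A_0\subseteq F[W]$. So it lies in $F[W]$. It is nonconstant and hence maps $W$ onto $F$. The characteristic polynomial of $f=Q(s)$ is
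$$\prod_{\omega^j=1}\big(T-Q(\omega\lambda)\big)^{n/j},\qquad\text{where }\lambda^j=b.$$
Its coefficients are polynomials in $b$, so this description holds at every point of $W$. This determines $\chi(\im(f))$.

Finally, choose $0\ne c\in C$ with $cs\in R$. Then $cs$ is $j$-central. The values of $s$ on the set where $bc\ne0$ form an invariant subset of $\w_j^\sim$ that contains $\lambda\w_j$ for all but finitely many $\lambda$. This subset is dense in $\w_j^\sim$, which gives the formula for $\ol{\im(f)}$.
\end{proof}

\begin{corollary}
The closed images $S$ with $\dim\chi(S)=1$ are precisely the sets $\ol{Q(\w_j^\sim)}$, where $Q\in F[T]$ is nonconstant and $M_n$ has a $j$-central polynomial.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{curve}. For the other, $\w_j^\sim$ is the image of some $g$, by Theorem \ref{finite} if $j>1$ and because $C\ne F$ if $j=1$. Apply Theorem \ref{main} to $Q(g)$.
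\end{proof}

When $j=n$, the similarity classes over the exceptional points of the curve can be chosen freely.

\begin{proposition}\label{fibres}
Suppose that $M_n$ has an $n$-central polynomial. Let $Q\in F[T]$ be such that $Q(\lambda\w_n)$ has $n$ distinct eigenvalues for some $\lambda\in F$. Then every invariant set $S$ with $Q(0)\in S$ and $\chi(S)=\chi(Q(F\w_n))$ is an image.
\end{proposition}

\begin{proof}
Only finitely many nonzero $\lambda$ give $Q(\lambda\w_n)$ a repeated eigenvalue. Let $\lambda_1,\dots,\lambda_k$ represent them modulo $n$-th roots of unity. Let $S_0$ consist of the conjugates of $Q(\lambda\w_n)$ for the other nonzero $\lambda$. Then $S$ is the union of $S_0$ and finitely many similarity classes, so it is constructible. Every matrix with the same characteristic polynomial as $Q(\lambda\w_n)$ is similar to $Q(\lambda\w_n)+\nu$ with $\nu$ strictly upper triangular. Varying $\lambda$ shows that $S_0$ is dense in $S$. Choose strictly upper triangular $\nu_i$ with
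$$a_i=Q(\lambda_i\w_n)+\nu_i\in S.$$

Let $s$ be an $n$-central polynomial and $b=s^n$. Some values of $s$ have $n$ distinct eigenvalues, so $K(s)$ is a maximal subfield of $D$. Thus $L=K(\alpha)$, where $\alpha^n=b$, has degree $n$ and splits $D$. Identify $D\otimes_KL$ with $M_n(L)$ so that $s=\alpha\w_n$. The polynomials $p_i=bt^n-\lambda_i^n\in K[t]$ are irreducible and pairwise coprime. The substitution $t=(\lambda_i+\epsilon)/\alpha$ identifies the $p_i$-adic completion of $K[t]$ with $L[[\epsilon]]$, and hence identifies the $p_i$-adic completion $\Lambda_i$ of $D[t]$ with $M_n(L[[\epsilon]])$. In $\Lambda_i$ the element $y=Q(ts)$ becomes $Q((\lambda_i+\epsilon)\w_n)$, a diagonal matrix with distinct entries. So there is $h_i\in\Lambda_i$ of nonzero determinant with
$$h_iy=(y+\nu_i)h_i.$$

Consider the left ideal
$$I=\{r\in D[t]\mid r\in\Lambda_ih_i\text{ for all }i\}.$$
It satisfies $Iy\subseteq I$ and contains $(p_1\cdots p_k)^N$ for large $N$. The map $D[t]\to\prod_i\Lambda_i/p_i^N\Lambda_i$ is surjective, so $\Lambda_iI=\Lambda_ih_i$. Since $D$ is a division algebra, $I=D[t]h$ for some $h$. Then $h=u_ih_i$ with $u_i$ a unit of $\Lambda_i$. Also $h(0)\ne0$, because the $p_i$ have nonzero constant terms. As $hy\in I$, we have $hy=\gamma h$ for some $\gamma\in D[t]$. It follows that $\gamma(0)=Q(0)$, that $\gamma$ and $y$ have the same characteristic polynomial, and that $\gamma=u_i(y+\nu_i)u_i^{-1}$ in $\Lambda_i$.

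The last equation shows that $D[t]/(p_i)$ has a system of $n\times n$ matrix units in which $\gamma$ has the matrix $a_i$. Lift these units to $D[t]$. Their relations modulo $p_i$ and the expressions for $\gamma$ amount to finitely many identities in $D[t]$. They can all be evaluated outside $V(c)$ for a suitable $0\ne c\in bC$. Let $w\notin V(c)$ and $\tau\in F$. If $b(w)\tau^n=\lambda_i^n$, these identities show that $\gamma_w(\tau)$ is similar to $a_i$. If $\tau=0$, it equals $Q(0)$. In all other cases its characteristic polynomial places it in $S_0$, and every matrix of $S_0$ arises in this way. So $\gamma$ sweeps out $S$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{corollary}\label{prime}
Let $n$ be prime. Noncentral polynomials $f$ with $\dim\chi(\im(f))=1$ exist if and only if $M_n$ has an $n$-central polynomial. In that case their images are precisely the invariant sets $S$ such that
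$$Q(0)\in S\quad\text{and}\quad\chi(S)=\chi(Q(F\w_n))$$
for some $Q\in F[T]\setminus F[T^n]$. For $n=2$, the nondense images are exactly these sets, the set of all scalar matrices, and the sets consisting of one scalar matrix.
\end{corollary}

\begin{proof}
If $f$ is noncentral, Theorem \ref{curve} gives $j=n$ and $Q\notin F[T^n]$. Conversely, if $Q\notin F[T^n]$, the polynomials $Q(\omega T)$ with $\omega^n=1$ are distinct because $n$ is prime. So Proposition \ref{fibres} applies.

On $M_2$ the commutator $[x_1,x_2]$ is $2$-central. If $\im(f)$ is not dense, neither is $\chi(\im(f))$, since a general characteristic polynomial determines the similarity class. Thus $\chi(\im(f))$ has dimension $1$ or is a point. In the latter case $f$ is algebraic over $F$ and hence constant. A nonconstant central polynomial takes all scalar values.
\end{proof}

\begin{thebibliography}{KMRY}

\bibitem[Am]{Am} S. A. Amitsur, \emph{On central division algebras}, Israel J. Math. 12 (1972), 408--420.

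\bibitem[Ar1]{Ar1} I. Arzhantsev, \emph{On images of affine spaces}, arXiv:2209.08607.

\bibitem[Ar2]{Ar2} I. Arzhantsev, \emph{Affine cones as images of affine spaces}, arXiv:2407.18580.

\bibitem[BV]{BV} P. Belmans and M. Van den Bergh, \emph{Division algebras of degree $5$ are cyclic}, arXiv:2612.05994.

\bibitem[BDES]{BDES} A. Bik, J. Draisma, R. Eggermont and A. Snowden, \emph{Improved unirationality for $\mathbf{GL}$-varieties}, arXiv:2606.03683.

\bibitem[BCS]{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, \emph{Algebraic complexity theory}, Springer, 1997.

\bibitem[Ch]{Ch} C.-L. Chuang, \emph{On ranges of polynomials in finite matrix rings}, Proc. Amer. Math. Soc. 110 (1990), 293--302.

\bibitem[KMR1]{KMR1} A. Kanel-Belov, S. Malev and L. Rowen, \emph{The images of non-commutative polynomials evaluated on $2\times2$ matrices}, Proc. Amer. Math. Soc. 140 (2012), 465--478.

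\bibitem[KMR2]{KMR2} A. Kanel-Belov, S. Malev and L. Rowen, \emph{Power-central polynomials on matrices}, arXiv:1310.1598.

\bibitem[KMRY]{KMRY} A. Kanel-Belov, S. Malev, L. Rowen and R. Yavich, \emph{Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov--Kaplansky conjecture}, SIGMA 16 (2020), 071.

\bibitem[Ku]{Ku} Y. Kusakabe, \emph{Surjective morphisms onto subelliptic varieties}, arXiv:2212.06412.

\bibitem[Lu]{Lu} A. Lubotzky, \emph{Images of word maps in finite simple groups}, arXiv:1211.6575.

\bibitem[Ro]{Ro} L. H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Sc]{Sc} A. Schinzel, \emph{Polynomials with special regard to reducibility}, Cambridge University Press, 2000.

\bibitem[Sp]{Sp} \v S. \v Spenko, \emph{On the image of a noncommutative polynomial}, J. Algebra 377 (2013), 298--311; arXiv:1212.4600.

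\end{thebibliography}

\end{document}
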